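# Full factorizations in imprimitive reflection groups: arbitrary colours, arbitrary factors and Hurwitz orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douvropoulos, Lewis and Morales counted the reflection factorizations of an element of $G(m,p,n)$ that generate the whole group. We strengthen their theorem in three ways. First, we replace the cyclic group of colours by any finite group, which covers all irreducible imprimitive quaternionic reflection groups of rank at least 3. Second, for $G(m,p,n)$ we replace reflections by factors from arbitrary conjugacy classes, outside small-rank exceptions. Third, we classify the Hurwitz orbits of all reflection factorizations in $G(m,p,n)$ and give a product formula for the size of each generating orbit.

## 1. Introduction

### Notation

Let $K$ be a finite group with commutator subgroup $K'$. We view $K\wr S_n$ as the group of monomial $n\times n$ matrices with nonzero entries in $K$. Write $\bar w$ for the underlying permutation of $w$. The *colour* of a cycle of $\bar w$ of length $l$ through $i$ is $(w^l)_{ii}$, taken up to conjugacy. Two elements with the same permutation and the same colour on each cycle are conjugate by a diagonal matrix.

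The product of the nonzero entries defines a homomorphism $\operatorname{col}:K\wr S_n\to K/K'$. For $K'\le H\le K$, put
$$G(K,H,n)=\operatorname{col}^{-1}(H/K').$$
Let $s_{ij}(a)$ be the transposition matrix of $(i\,j)$, modified to have $a$ in position $(j,i)$ and $a^{-1}$ in position $(i,j)$. Let $d_i(b)$ be the identity matrix, modified to have $b$ in position $(i,i)$. The *reflections* of $G(K,H,n)$ are the *transposition-like* elements $s_{ij}(a)$ with $a\in K$ and the *diagonal* elements $d_i(b)$ with $1\ne b\in H$. A factorization is *full* if its factors generate the group.

Taking $K=A:=\mathbb Z/m$ and $H=pA$ with $p\mid m$ gives $G(m,p,n)$. In this case we write entries additively and identify the diagonal matrices with $A^n$. The standard basis is $\epsilon_1,\dots,\epsilon_n$, and $\mathbf 1=\sum\epsilon_i$. The letter $q$ always denotes a prime.

For a partition $\lambda$ of $n$ with $k$ parts, let $h_\gamma(\lambda)$ be the number of transitive factorizations of a permutation of type $\lambda$ into $n+k-2+2\gamma$ transpositions. Put
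$$\mathcal H_\lambda(z)=\sum_{\gamma\ge0}h_\gamma(\lambda)\frac{z^{n+k-2+2\gamma}}{(n+k-2+2\gamma)!}.$$

*Hurwitz equivalence* $\sim$ is generated by the moves $(\dots,s,t,\dots)\mapsto(\dots,t,t^{-1}st,\dots)$.

### Previous results

Let $g\in G(m,p,n)$, $n\ge 2$, have cycle type $\lambda$ and colours $a_1,\dots,a_k$. Put $d=\gcd(a_1,\dots,a_k,p)$. The main theorem of [DLM1] states that the exponential generating function of the full reflection factorizations of $g$ is
$$F_{G(m,p,n)}(g;z)=m^{1-n}\,F_{G(m,p,1)}(\operatorname{col}g;nz)\sum_{r\mid d}\mu(r)\,r^{n+k-2}\,\mathcal H_\lambda(mz/r).\tag{1}$$

The sequel [DLM3] gives a uniform formula for well generated groups, restricted to minimum length and to parabolic quasi-Coxeter elements. Without the fullness condition, reflection factorizations in $G(m,p,n)$ are studied by Polak–Ross [PR], Fesler–Gorodkov–Karev [FGK] and Fesler–Gorodkov [FG]. General wreath products are studied by Zhang–Zhou [ZZ]. Lewis–Morales [LM] allow arbitrary factors, for Coxeter elements of $G(m,1,n)$ and $G(m,m,n)$.

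Hurwitz moves preserve the product, the generated subgroup $\Gamma$, and the multiset of $\Gamma$-conjugacy classes. A conjecture of Lewis says that these invariants are complete for reflection factorizations; see [Le, §5], and [We, Conj. 1.1] for its statement for finite Coxeter groups. Completeness is known in these cases:

- symmetric groups [Kl] and dihedral groups [Be];
- Coxeter elements of $G(m,1,n)$ and $G(m,m,n)$ [Le];
- shortest factorizations in $G(m,p,n)$ [LW];
- parabolic quasi-Coxeter elements of finite Coxeter groups [DL];
- all factorizations in types $B$ and $D$, that is, for $m=2$ (Wegener [We], 2026).

### New results

Give each transposition-like reflection the weight $z$. Give $d_i(b)$ a weight $y_b$ that depends only on the $K$-conjugacy class of $b$. Let $F_W(g;z,y)$ be the sum, over all full reflection factorizations $g=t_1\cdots t_N$, of the product of the weights divided by $N!$.

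Write $\mu(\cdot,\cdot)$ for the Möbius function of the subgroup lattice of $K$. For $L\le K$ and $\chi\in\operatorname{Irr}L$, let $\chi^K$ be the induced character, and put
$$f_\chi=\frac{|L|}{\chi(1)},\qquad E_\chi(y)=\sum_{K'\le M\le H}\mu(M,H)\exp\Big(n\sum_{1\ne b\in L\cap M}y_b\frac{\chi(b)}{\chi(1)}\Big).$$

**Theorem A (arbitrary colour groups).** Let $W=G(K,H,n)$, where $n\ge3$, or $n=2$ and $K$ is abelian. If $g\in W$ has cycle type $\lambda$ and colours $a_1,\dots,a_k$, then
$$F_W(g;z,y)=\sum_{L\le K}\frac{\mu(L,K)}{[K:L]}\sum_{\chi\in\operatorname{Irr}L}f_\chi^{-n}\,\mathcal H_\lambda(f_\chi z)\,E_\chi(y)\prod_{i=1}^k\chi^K(a_i^{-1}).$$

Formula (1) is the case where $K$ is cyclic and all $y_b=z$. By Cohen's classification [Co], every irreducible imprimitive quaternionic reflection group of rank $n\ge3$ is conjugate to some $G(K,H,n)$ with $K$ a finite group of unit quaternions. So Theorem A covers all these groups.

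Next let $C=(C_1,\dots,C_N)$ be any conjugacy classes of $W=G(m,p,n)$. Let $\mathcal N_W(C)$ be the number of tuples in $C_1\times\dots\times C_N$ that have product $1$ and generate $W$. It vanishes unless the following condition holds.

$(*)$ The images of the $C_j$ under $(\operatorname{col},\operatorname{sgn}):W\to pA\times\{\pm1\}$ generate this group and have trivial product.

Let $\bar C_j$ be the image of $C_j$ in $S_n$. Choose a permutation matrix $u_j\in\bar C_j$, and let $k_j$ be its number of cycles. Define $\gamma$ by $\sum_j(n-k_j)=2n-2+2\gamma$.

For $q\mid m$, a superscript $(q)$ denotes reduction of the entries modulo $q$. Let $e_q$ be the number of $j$ for which $q$ divides $p$ and every cycle length of $u_j$. Put
$$\nu_q=q^{e_q-1}\,\#\Big\{(t,c_1,\dots,c_N)\in\mathbb F_q^{N+1}:\ \sum_j c_j=0,\ \ (c_j\mathbf 1)\,d_1(t)u_jd_1(t)^{-1}\in C_j^{(q)}\text{ for all }j\Big\}.$$

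**Theorem B (arbitrary factors).** Let $n\ge3$, with $m$ odd if $n=4$. If $(*)$ holds, then
$$\mathcal N_W(C)=\mathcal N_{S_n}(\bar C)\cdot m^{1-n}\prod_{j=1}^N\frac{|C_j|}{|\bar C_j|}\cdot\prod_{q\mid m}\big(1-\nu_q\,q^{-2\gamma}\big).$$
If $e_q=0$, for instance if $q\nmid\gcd(p,n)$, then $\nu_q$ is the number of $(c_j)\in\mathbb F_q^N$ with sum $0$ such that, for all $j$, each cycle of $C_j$ has colour congruent to $c_j$ times its length modulo $q$.

**Theorem C (Hurwitz orbits).** Let $m,n\ge1$ and $p\mid m$.

1. Two reflection factorizations of an element of $G(m,p,n)$ are Hurwitz equivalent if and only if they generate the same subgroup $\Gamma$ and have the same multiset of $\Gamma$-conjugacy classes.

2. Let $n\ge2$, and let $g,\lambda,d$ be as in (1). Consider a full factorization of $g$ with $\ell=n+k-2+2\gamma$ transposition-like factors and $s_b$ diagonal reflections with entry $b$. Put $s=\sum_b s_b$. Unless $n=2$ and $p$ is even, its orbit has size
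$$\frac{(\ell+s)!}{\ell!\prod_b s_b!}\;n^s\,m^{\ell-n+1}\,h_\gamma(\lambda)\prod_{q\mid d}\big(1-q^{-2\gamma}\big).\tag{2}$$
If $n=2$ and $p$ is even, restrict the product to odd $q$ and multiply by $2^{1-\ell}\binom{\ell}{\ell_0}$, where $\ell_0$ counts the factors $s_{12}(x)$ with $x$ even.

Thus Lewis's criterion holds for every element and every length in the whole infinite family. We do not treat the exceptional groups.

## 2. Generating sets of reflections

Call a set of reflections *connected* if its underlying permutations generate $S_n$. Transposition-like reflections whose edges form a forest can be conjugated simultaneously to permutation matrices by a diagonal matrix: choose its entries one at a time along each tree. So after a diagonal conjugation, any connected set generates a group containing $S_n$.

**Lemma 1.** Assume $n\ge3$, or $n=2$ and $K$ is abelian. Let $T$ be a set of reflections in $K\wr S_n$ with $\Gamma=\langle T\rangle\supseteq S_n$. Let $L$ be generated by all nonzero entries of elements of $T$. Let $M$ be generated by $L'$ and the nonzero entries of the diagonal reflections in $T$. Then $\Gamma=G(L,M,n)$.

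*Proof.* Clearly $\Gamma\le G(L,M,n)$. Let $L_0=\{a:s_{12}(a)\in\Gamma\}$. Conjugation by $S_n$ shows that $s_{ij}(a)\in\Gamma$ if and only if $a\in L_0$.

For $n\ge3$ we have $s_{23}(b)s_{12}(a)s_{23}(b)=s_{13}(ba)$. For abelian $K$ we have $s_{12}(a)s_{12}(1)s_{12}(b)=s_{12}(ab)$. In either case $L_0$ is a subgroup. Since also $d_2(b)s_{12}(1)d_2(b)^{-1}=s_{12}(b)$, we get $L_0=L$.

Hence $\Gamma$ contains $d_1(a)d_j(a^{-1})=s_{1j}(1)s_{1j}(a)$ for all $a\in L$ and $j>1$. If $n\ge3$, the commutator of $d_1(a)d_2(a^{-1})$ and $d_1(b)d_3(b^{-1})$ is $d_1([a,b])$. So in all cases $d_1(M)\subseteq\Gamma$. Every diagonal matrix in $G(L,M,n)$ can be brought into $d_1(M)$ by multiplying by elements $d_1(a)d_j(a^{-1})$, and therefore lies in $\Gamma$. ∎

Consequently, a set $T$ of reflections of $W=G(K,H,n)$ generates $W$ if and only if:

- **(a)** $T$ is connected;
- **(b)** $\{w_{11}:w\in\langle T\rangle,\ \bar w(1)=1\}=K$;
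- **(c)** $K'$ and the nonzero entries of the diagonal reflections in $T$ generate $H$.

Indeed, $W$ and these conditions are invariant under diagonal conjugation, and for $G(L,M,n)$ the group in (b) is $L$.

## 3. Proof of Theorem A

We use the standard correspondence between wreath product monodromy and $K$-bundles on a covering surface (compare [ZZ]). We count surjections by characters and Hall's Möbius inversion, as in [Jo].

**Lemma 2.** Let $\sigma:\Pi\to S_n$ be a homomorphism with transitive image, and let $\Pi_1$ be the stabilizer of $1$. For a lift $\phi:\Pi\to K\wr S_n$ of $\sigma$, define $\rho_\phi:\Pi_1\to K$ by $\rho_\phi(x)=\phi(x)_{11}$. Then every homomorphism $\Pi_1\to K$ equals $\rho_\phi$ for exactly $|K|^{n-1}$ lifts $\phi$.

*Proof.* Choose $w_i\in\Pi$ with $\sigma(w_i)(1)=i$ and $w_1=1$. Conjugation by a diagonal matrix with first entry $1$ preserves $\rho_\phi$. For each $\phi$, exactly one of these $|K|^{n-1}$ matrices makes $\phi(w_i)_{i1}=1$ for all $i$. A lift normalized in this way satisfies
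$$\phi(x)_{ji}=\rho_\phi(w_j^{-1}xw_i),\qquad j=\sigma(x)(i).$$
Conversely, this formula defines a normalized lift from any homomorphism $\Pi_1\to K$. ∎

We also need the classical Frobenius formula (see [Jo]). Let $X_1,\dots,X_e$ be conjugation-invariant subsets of a finite group $L$. The number of solutions in $L$ of $\prod_{i=1}^\gamma[\alpha_i,\beta_i]\,x_1\cdots x_e=1$ with $x_j\in X_j$ is
$$|L|\sum_{\chi\in\operatorname{Irr}L}f_\chi^{2\gamma-2}\prod_j\frac{\chi(X_j)}{\chi(1)},\qquad\text{where }\chi(X)=\sum_{x\in X}\chi(x).\tag{3}$$

Fix the following *data* for a factorization of length $N=\ell+s$:

- the positions of the $s$ diagonal factors;
- for the $j$th diagonal factor, its coordinate and the $K$-class $Y_j\subseteq H\setminus\{1\}$ of its entry;
- a transitive factorization of $\bar g$ into $\ell=n+k-2+2\gamma$ transpositions, underlying the other factors.

Condition (a) then holds. Condition (c) depends only on the $Y_j$, and we assume it.

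Let $X_i$ be the $K$-class of $a_i^{-1}$. There are $|K|^{n-k}\prod_i|X_i|$ diagonal conjugates $g'$ of $g$. All have the same number of full factorizations with these data, so we count them together.

Let $\Pi=\langle x_1,\dots,x_{N+1}\mid x_1\cdots x_{N+1}\rangle$ be the fundamental group of a sphere with $N+1$ holes. A tuple $(t_1,\dots,t_N,g'^{-1})$ with product $1$ defines a lift $\phi$ of the transitive action $\sigma$ prescribed by the data. The group $\Pi_1$ is the fundamental group of the corresponding covering surface, which has genus $\gamma$ by the Riemann–Hurwitz formula.

The boundary circles of this surface correspond to the cycles of the $\sigma(x_j)$. A cycle of length $l$ through $i$ gives the loop $w_i^{-1}x_j^lw_i$, whose image under $\rho_\phi$ represents the colour of that cycle.

A lift of a transposition is a reflection exactly when all its colours are trivial. So the data require $\rho_\phi$ to send $k+s$ specified boundary loops into $X_1,\dots,X_k,Y_1,\dots,Y_s$, and all other boundary loops to $1$. Condition (b) says that $\rho_\phi$ is surjective.

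Apply Lemma 2, formula (3), and Möbius inversion over the image of $\rho_\phi$. The number of full factorizations of $g$ with the given data is
$$\frac{|K|^{k-1}}{\prod_i|X_i|}\sum_{L\le K}\mu(L,K)\,|L|\sum_{\chi\in\operatorname{Irr}L} f_\chi^{2\gamma-2}\prod_{i=1}^k\frac{\chi(X_i\cap L)}{\chi(1)}\prod_{j=1}^s\frac{\chi(Y_j\cap L)}{\chi(1)}.$$
The induced character formula gives $|K|\,\chi(X_i\cap L)/|X_i|=|L|\,\chi^K(a_i^{-1})$. Since $2\gamma-2+k=\ell-n$, the count equals
$$\sum_{L\le K}\frac{\mu(L,K)}{[K:L]}\sum_{\chi\in\operatorname{Irr}L} f_\chi^{\ell-n}\prod_{i=1}^k\chi^K(a_i^{-1})\prod_{j=1}^s\frac{\chi(Y_j\cap L)}{\chi(1)}.\tag{4}$$

For given $\ell$ and $(Y_j)$ there are $\binom Ns n^sh_\gamma(\lambda)$ choices of data. The indicator of condition (c) is $\sum_M\mu(M,H)$, taken over all $K'\le M\le H$ that contain every $Y_j$. Multiply (4) by these two quantities and by the weights, divide by $N!$, and sum. The sum over $\ell$ gives $f_\chi^{-n}\mathcal H_\lambda(f_\chi z)$. The sum over $M$, $s$ and $(Y_j)$ gives $E_\chi(y)$. ∎

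**The cyclic case.** Let $K=A$ and $Y_j=\{b_j\}$, where the $b_j$ generate $pA$. For $L=rA$ with $r\mid m$, we have $\chi^K=r\chi$ on $L$ and $\chi^K=0$ elsewhere. So only $r\mid d$ contributes to (4). By orthogonality, (4) vanishes unless $\sum b_j=\operatorname{col}g$, and in that case it equals
$$m^{\ell-n+1}\sum_{r\mid d}\mu(r)r^{-2\gamma}=m^{\ell-n+1}\prod_{q\mid d}(1-q^{-2\gamma}).\tag{5}$$
Summing (5) over the data gives (1).

**A quaternionic example.** Take $W=G(Q_8,\{\pm1\},n)$ with $n\ge3$, and $g=1$. The value $\mu(L,Q_8)$ is $1,-1,2,0$ for $|L|=8,4,2,1$. With $y=y_{-1}$ and $\mathcal H=\mathcal H_{(1^n)}$, Theorem A gives
$$F_W=4\cdot8^{-n}e^{ny}\mathcal H(8z)-2^{-n}(3e^{ny}+2e^{-ny})\mathcal H(4z)+2^n\cosh(ny)\mathcal H(2z).$$
So the shortest full factorizations have length $2n+1$, and there are $3n(2n+1)8^nh_1(1^n)$ of them.

## 4. Proof of Theorem B

Let $D$ be the diagonal subgroup of $W$, and let $D_0=\{v\in A^n:\sum v_i=0\}\subseteq D$. Arbitrary factors need not generate a reflection subgroup, so we need a different generation criterion.

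**Lemma 3.** Let $n\ge3$. Suppose $\Gamma\le W$ maps onto $S_n$ and onto $pA\times\{\pm1\}$. Then $\Gamma=W$ if and only if $\Gamma^{(q)}$ contains a non-scalar diagonal matrix for every $q\mid m$.

*Proof.* The condition is necessary because $\epsilon_1-\epsilon_2\in W$.

Conversely, consider the subgroup $J=\{a\in A:a(\epsilon_1-\epsilon_2)\in\Gamma\}$. The group $\Gamma\cap D$ is $S_n$-invariant, and
$$v-(i\,j)v=(v_i-v_j)(\epsilon_i-\epsilon_j).$$
So $J$ contains every difference $v_i-v_j$ with $v\in\Gamma\cap D$. Any preimage of a diagonal matrix is diagonal, so the hypothesis shows that $J$ lies in no $qA$ with $q\mid m$. Thus $J=A$ and $D_0\le\Gamma$.

Now $\Gamma/D_0$ is a subgroup of $W/D_0=pA\times S_n$. Its commutator subgroup is the alternating group, and it maps onto $pA\times\{\pm1\}$. So it is the whole group. ∎

**Lemma 4.** Let $n\ge3$, with $q$ odd if $n=4$. Put $\Delta=\mathbb F_q\mathbf 1$. Suppose $\Gamma\le\mathbb F_q\wr S_n$ maps onto $S_n$ and all its diagonal elements are scalar. Then $\Gamma\le\delta(\Delta\times S_n)\delta^{-1}$ for some diagonal $\delta$.

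*Proof.* Replace $\Gamma$ by $\Gamma\Delta$. Let $\tau\in\Gamma$ lift $(1\,2)$, with diagonal entries $c_3,\dots,c_n$.

For distinct $i,j\ge3$, let $\sigma\in\Gamma$ lift $(i\,j)$. The commutator of $\sigma$ and $\tau$ is diagonal, so $\sigma\tau\sigma^{-1}=(c\mathbf 1)\tau$ for some $c$. Comparing entries gives $c_j=c+c_i$ and $c_i=c+c_j$. Hence $c=0$ if $q$ is odd. If $n\ge5$, comparing a fifth diagonal entry gives $c=0$ for every $q$.

Thus $c_3=\dots=c_n$, and after multiplying $\tau$ by a scalar these entries are $0$. Then $\tau^2$ is scalar with third entry $0$, so $\tau^2=1$. Hence $\tau$ is a reflection.

In the same way, $\Gamma$ contains a reflection over each $(i\ i{+}1)$. After a diagonal conjugation these generate $S_n$, and then $\Gamma=\Delta\times S_n$. ∎

The lemma fails for $(n,q)=(4,2)$, as shown by $\mathrm{GL}_2(\mathbb F_3)$ acting on the four pairs $\pm v$ of nonzero vectors.

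To prove the theorem, fix $(u_j)\in\prod\bar C_j$ with product $1$ that generates $S_n$. The fibre of $C_j$ over $u_j$ is a union of orbits under conjugation by $D$. Each orbit has the form
$$O_j=\big(v_j+(1-u_j)D\big)u_j.$$
Fix one orbit $O_j$ for each $j$. Let $Y$ be the set of tuples in $\prod O_j$ with product $1$. Define $Y_q$ in the same way from the $O_j^{(q)}$.

**Step 1: the size of $Y$.** Put $\pi_j=u_1\cdots u_{j-1}$ and $V=\bigoplus_j(1-u_j)D$. By $(*)$, the product map sends $\prod O_j$ into $D_0$. It is affine, with linear part
$$\Psi:V\to D_0,\qquad (w_j)\mapsto\sum_j\pi_jw_j.$$
The image of $\Psi$ is $\sum_j(1-\pi_ju_j\pi_j^{-1})D$. The elements $\pi_ju_j\pi_j^{-1}$ generate $S_n$, and $1-uv=(1-u)v+(1-v)$. So the image is $\sum_{u\in S_n}(1-u)D$. This equals $D_0$, because $(1-(i\,j))(\epsilon_i-\epsilon_l)=\epsilon_i-\epsilon_j$ for distinct $i,j,l$.

Hence $Y$ is a coset of $Z=\ker\Psi$, and
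$$|Y|=m^{1-n}\prod_j|O_j|.\tag{6}$$

Likewise $Y_q$ is a coset of the analogous kernel $Z_q$. The group $D^{(q)}$ is $\mathbb F_q^n$ if $q\nmid p$, and is the sum-zero hyperplane if $q\mid p$. The fixed space of $u_j$ has dimension $k_j$, and it lies in that hyperplane exactly when $q$ divides all cycle lengths of $u_j$. So $\dim(1-u_j)D^{(q)}$ is $n-k_j-1$ for the indices counted by $e_q$, and is $n-k_j$ otherwise. Therefore
$$|Y_q|=q^{\,n-1+2\gamma-e_q}.\tag{7}$$

**Step 2: independence of the primes.** Lift an element of $Z_q$ to $v\in V$. Since $D_0$ is a direct summand of $A^n$,
$$\Psi(v)\in D_0\cap qA^n=qD_0=\Psi(qV).$$
So the lift can be corrected to lie in $Z$, and $Z\to Z_q$ is onto. The groups $Z_q$ have coprime orders, so $Z\to\prod_qZ_q$ is onto. Thus $Y\to\prod_qY_q$ is onto, with fibres of equal size.

**Step 3: the non-generating tuples.** By Lemmas 3 and 4, a tuple in $Y$ fails to generate $W$ exactly when, for some $q\mid m$, its reduction has the form
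$$\big((c_j\mathbf 1)\,\delta u_j\delta^{-1}\big)_j,\qquad \delta\in\mathbb F_q^n,\quad\sum_j c_j=0.\tag{8}$$

Such a tuple determines $\delta$ modulo $\Delta$, and hence also the $c_j$. Indeed, suppose $(1-u_j)\eta\in\Delta$ for all $j$. Then $(1-u)\eta\in\Delta$ for all $u\in S_n$. Taking transpositions and using $n\ge3$ gives $\eta\in\Delta$.

The group $D^{(q)}$ contains the sum-zero hyperplane. So the $D^{(q)}$-orbit of $(c_j\mathbf 1)\delta u_j\delta^{-1}$ depends on $\delta$ only through $t=\sum_i\delta_i$. In particular, this orbit is stable under the centralizer of $u_j$ in $S_n$. It is therefore the entire fibre over $u_j$ of its $W^{(q)}$-class. It follows that
$$(c_j\mathbf 1)\delta u_j\delta^{-1}\in O_j^{(q)}\iff(c_j\mathbf 1)d_1(t)u_jd_1(t)^{-1}\in C_j^{(q)}.$$
Conjugation by a permutation preserves $t$, so the condition on the right does not depend on the choice of $u_j\in\bar C_j$.

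Each $t$ comes from $q^{n-1}$ vectors $\delta$, and each tuple (8) comes from $q$ vectors $\delta$. So $Y_q$ contains exactly $q^{n-1-e_q}\nu_q$ tuples of the form (8). By (7), their proportion in $Y_q$ is $\nu_qq^{-2\gamma}$.

By Step 2, the proportion of generating tuples in $Y$ is $\prod_{q\mid m}(1-\nu_qq^{-2\gamma})$. Multiplying by (6) and summing over all $(O_j)$ and $(u_j)$ proves the formula.

Finally, suppose $e_q=0$. Either $W^{(q)}=\mathbb F_q\wr S_n$, or each $u_j$ has a cycle of length prime to $q$. In the second case, the indicator vector of that cycle lies outside the index-$q$ subgroup $W^{(q)}$ and centralizes every lift of $u_j$. In both cases $C_j^{(q)}$ is a whole conjugacy class of $\mathbb F_q\wr S_n$. Membership is then decided by cycle lengths and colours, independently of $t$. This gives the simpler description of $\nu_q$. ∎

## 5. Proof of Theorem C

We use two published results.

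- **Kluitmann [Kl].** The transposition factorizations of a given permutation that have a given length and generate $S_n$ form one Hurwitz orbit.
- **Berger [Be].** Two tuples in a finite dihedral group are Hurwitz equivalent if they have the same product, generate the same subgroup, and have the same multiset of conjugacy classes in that subgroup.

The idea of lifting a normal form from $S_n$ by Kluitmann's theorem comes from [Le, LW, We].

### 5.1 Elementary moves

For $\delta\in A^n$ we have
$$\delta s_{ij}(x)\delta^{-1}=s_{ij}(x+\delta_j-\delta_i),\qquad s_{ij}(x)s_{ij}(x+a)=a(\epsilon_i-\epsilon_j).$$
If consecutive blocks $P,Q$ have products $\alpha,\beta$, then $(P,Q)\sim(Q,\beta^{-1}P\beta)$ and $(P,Q)\sim(\alpha Q\alpha^{-1},P)$. We use two standard consequences.

**(M1)** If $t^2=1$, then $(t,t,w)$ is equivalent to both $(w,t,t)$ and $(w,w^{-1}tw,w^{-1}tw)$. So a pair $(t,t)$ can be moved anywhere. It can also be conjugated by any element of the group generated by the other entries. Neither operation changes those entries.

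**(M2)** Write consecutive reflections $s_{ij}(x)$ with the same $i,j$ by their labels $x$. A Hurwitz move is $(x,y)\mapsto(y,2y-x)$. So an adjacent pair can be translated by any multiple of its difference.

A triple $(x,y,w)$ is determined by the invariant $x-y+w$ and the differences $(\alpha,\beta)=(y-x,w-y)$. The two moves send $(\alpha,\beta)$ to $(\alpha,\beta-\alpha)$ and to $(\alpha+\beta,\beta)$. These generate the action of $\mathrm{SL}_2(\mathbb Z)$. By the Euclidean algorithm we can therefore make the first two labels equal. Since $\mathrm{SL}_2(\mathbb Z)$ maps onto $\mathrm{SL}_2(\mathbb Z/m)$, we also have $(y,y,0)\sim(1,1,0)$ whenever $y$ generates $A$.

### 5.2 The groups $G(m,m,n)$

**Proposition 5.** Let $n\ge3$. Any two full reflection factorizations of $g\in G(m,m,n)$ of the same length are equivalent.

*Proof.* Let the length be $n+k-2+2\gamma$. Choose a point $v_i$ in the $i$th cycle of $g$. After a diagonal conjugation, $g=(\sum a_i\epsilon_{v_i})u$, where $u$ is a permutation matrix and $\sum a_i=0$.

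Fix a factorization $F$ of $u$ into $n-k$ transpositions. Its edges form a forest whose components are the cycles of $u$. For $x=(x_2,\dots,x_k)\in A^{k-1}$, put
$$P_i(x_i)=\big(s_{v_iv_1}(x_i),\,s_{v_iv_1}(x_i+a_i)\big),\qquad T(x)=\big(P_2(x_2),\dots,P_k(x_k),F\big).$$
Each $T(x)$ is a factorization of $g$.

These are the only reflection factorizations of $g$ with these underlying transpositions. Indeed, any lift of $F$ to reflections is $\delta F\delta^{-1}$ with $\delta$ diagonal, so its product has all colours $0$. This forces the difference in the $i$th pair to be $a_i$. Then $\delta u\delta^{-1}=u$, so $\delta$ is constant on cycles and $\delta F\delta^{-1}=F$.

Each $T(x)$ is conjugate to $T(0)$ by a diagonal matrix that is constant on cycles, and such a matrix commutes with $g$. By Lemma 1, $T(0)$ generates $G(I,0,n)$, where $I=\langle a_2,\dots,a_k\rangle$.

**Step 1: normal form.** By Kluitmann's theorem, we may assume that the underlying tuple consists of $2\gamma$ copies of the first transposition of $T(0)$, followed by the transpositions of $T(0)$. Apply (M2) to the triples in positions $(1,2,3),(3,4,5),\dots,(2\gamma-1,2\gamma,2\gamma+1)$. This gives an equivalent tuple
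$$(t_1,t_1,\dots,t_\gamma,t_\gamma,T(x)).\tag{9}$$

**Step 2: the case $\gamma=0$.** There is nothing to prove if $k=1$, so let $k\ge2$. Fullness gives $I=A$. Write $a=(a_2,\dots,a_k)^{\mathsf T}$.

By (M2) we can add $a_i$ to $x_i$. A block move on adjacent pairs is
$$\big(P_i(x_i),P_j(x_j)\big)\mapsto\big(P_j(x_j),P_i(x_i+a_j)\big).$$
So every sequence of such moves and their inverses permutes the pairs and translates $x$ by a vector independent of $x$.

Bring $P_i$ and $P_j$ together, apply this move twice, and undo the moves that brought them together. The net effect is to add $a_j$ to $x_i$ and $a_i$ to $x_j$. Hence $T(x)\sim T(x+Ma)$ for every symmetric matrix $M$ over $\mathbb Z/m$.

Choose a vector $c$ with $c^{\mathsf T}a=1$. For any $w$, the symmetric matrix
$$M=wc^{\mathsf T}+cw^{\mathsf T}-(w^{\mathsf T}a)\,cc^{\mathsf T}$$
satisfies $Ma=w$. So all the $T(x)$ are equivalent.

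**Step 3: for $\gamma\ge1$ and fixed $x$, all full tuples (9) are equivalent.** By conjugating all these tuples by the same diagonal matrix, we may assume $x=0$. Let $s_{ij}(0)$ be the first entry of $T(0)$. Since $S_n\le\langle T(0)\rangle$, (M1) lets us assume that $t_h=s_{ij}(y_h)$ for all $h$. Fullness means that $I$ and the $y_h$ generate $A$.

Let $J_h$ be generated by $I$ and the $y_{h'}$ with $h'\ne h$. Choose $l\notin\{i,j\}$. By Lemma 1, the entries outside the $h$th pair generate a group containing $c(\epsilon_j-\epsilon_l)$ for every $c\in J_h$. So (M1) lets us replace $y_h$ by any element of $y_h+J_h$.

Now $y_\gamma$ generates $A/J_\gamma$, and a generator of a quotient of a finite cyclic group lifts to a generator. So we may assume that $y_\gamma$ generates $A$. Applying (M2) to the last pair and the first entry of $T(0)$ makes $y_\gamma=1$. Then $J_h=A$ for $h<\gamma$, and we can make all other $y_h$ zero.

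**Step 4: for $\gamma\ge1$, changing $x$.** Fix $i\ge2$. By Lemma 1, any tuple (9) with $t_\gamma=s_{v_iv_1}(x_i+1)$ is full. So by Step 3 we may assume that $t_\gamma$ has this value.

Move this pair between the two entries of $P_i(x_i)$. The four labels are
$$(x_i,\ x_i+1,\ x_i+1,\ x_i+a_i).$$
The first two differ by $1$ and the last two differ by $a_i-1$. By (M2) we can translate both pairs by $a_i-1$. The middle two labels remain equal, so we can move them back by (M1). What remains is $P_i(x_i+a_i-1)\sim P_i(x_i-1)$.

So we can lower any $x_i$ by $1$, and hence reach $x=0$. Step 3 completes the proof. ∎

### 5.3 Diagonal reflections

**Proposition 6.** Let $n\ge2$. Two full reflection factorizations $T,T'$ of $g\in W=G(m,p,n)$ with the same multiset of $W$-classes are equivalent.

*Proof.* Move the diagonal factors to the front. They commute, so we may order them to have the same sequence of entries $b_1,\dots,b_s$ in both tuples. These entries generate $B=pA$.

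Reduce the remaining $\ell$ factors modulo $p$. This gives two full factorizations of one element of $G(p,p,n)$ with the same multiset of classes. They are equivalent by Proposition 5 if $n\ge3$, and by Berger's theorem if $n=2$. (For $n=2$ and $p\le2$ the group is abelian and the claim is immediate.) Applying the corresponding moves to $T'$, we may assume that the two reductions are equal.

Let $t_h=s_{i_hj_h}(x_h)$, for $1\le h\le\ell$, be the transposition-like factors of $T$. Both tuples now have the form
$$U(w,c)=\big(d_{w_1}(b_1),\dots,d_{w_s}(b_s),\ s_{i_1j_1}(x_1+c_1),\dots,s_{i_\ell j_\ell}(x_\ell+c_\ell)\big),\qquad c\in B^\ell.$$

Put $\pi_h=\bar t_1\cdots\bar t_{h-1}$. Let $\mathcal G$ be the multigraph on $\{1,\dots,n\}$ whose $h$th edge is directed from $\pi_h(i_h)$ to $\pi_h(j_h)$. It is connected, because the transpositions $\pi_h\bar t_h\pi_h^{-1}$ generate $S_n$.

Regard $c$ as a $1$-chain on $\mathcal G$, and the $e$th diagonal factor as a token at the vertex $w_e$. Since $s_{ij}(x+a)=\big(a(\epsilon_j-\epsilon_i)\big)s_{ij}(x)$, the product of $U(w,c)$ is
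$$\Big(\sum_eb_e\epsilon_{w_e}+\partial c\Big)\,t_1\cdots t_\ell.\tag{10}$$

Suppose token $e$ is at the tail of edge $h$. Move that factor to the right, conjugating it and leaving the others unchanged, until it stands just before the $h$th transposition-like factor. It is now $d_{i_h}(b_e)$. Apply the two moves
$$\big(d_i(b),s_{ij}(x)\big)\mapsto\big(s_{ij}(x),d_j(b)\big)\mapsto\big(d_j(b),s_{ij}(x-b)\big),$$
which are also used in [Le, We]. Then return the diagonal factor to its place by inverse moves.

The net effect is to carry the token to the head of edge $h$ and to subtract $b_e$ from $c_h$. Nothing else changes. The inverse operation carries the token from head to tail and adds $b_e$ to $c_h$.

Since $\mathcal G$ is connected, we can give $T$ and $T'$ the same token positions. By (10), their chains then differ by an element of $\ker\partial\subseteq B^\ell$. This kernel is generated by the chains $b_e\omega$, where $1\le e\le s$ and $\omega$ is an oriented circuit. Walking token $e$ to $\omega$, once around it, and back along the same path changes the chain by $\mp b_e\omega$, according to the direction. Hence $T\sim T'$. ∎

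### 5.4 Completion of the proof

**Part 1.** Necessity is clear. For sufficiency, note that $\Gamma$ is the direct product of its subgroups supported on its orbits in $\{1,\dots,n\}$. Factors supported on different orbits commute. So we may sort the factors and treat each orbit separately.

On an orbit of size one all factors commute, and the claim is clear. On a larger orbit, Lemma 1 identifies the generated group, after a diagonal conjugation, with some $G(m',p',n')$. Both tuples are full in this group, so Proposition 6 applies.

**Part 2.** Diagonal reflections are conjugate exactly when their entries agree. By the conjugation formula in §5.1, the transposition-like reflections form one class, unless $n=2$ and $p$ is even. In that case there are two classes, distinguished by the parity of the label.

Suppose there is one class. By Part 1, the orbit consists of all full factorizations of $g$ with the given $\ell$ and $(s_b)$. There are $\frac{(\ell+s)!}{\ell!\prod s_b!}n^sh_\gamma(\lambda)$ choices of data, and each contributes (5). This proves (2).

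Now let $n=2$ and $p$ be even, and fix the data. The labels $x_1,\dots,x_\ell$ are subject to one equation $\sum(-1)^hx_h=\kappa$, where $\kappa$ modulo $p$ depends only on $g$. Fullness means that for each $q\mid p$ the labels are not all congruent modulo $q$. Among the $m^{\ell-1}$ solutions, the reductions modulo distinct primes are independent and uniformly distributed on the solution sets of the reduced equations.

For odd $q\mid p$, there are $q^{\ell-1}$ solutions modulo $q$. If $\ell$ is odd, then $k=1$ and $q\mid d$, and exactly one solution is constant. If $\ell$ is even, then $k=2$, and the number of constant solutions is $q$ when $q\mid d$ and $0$ otherwise. In both cases the proportion of nonconstant solutions is $1-q^{-2\gamma}$ if $q\mid d$, and $1$ otherwise.

Modulo $2$ there are $2^{\ell-1}$ solutions. Our given factorization is full and has $\ell_0$ even labels. So all $\binom\ell{\ell_0}$ parity vectors with $\ell_0$ zeros are nonconstant solutions. They contribute the proportion $2^{1-\ell}\binom\ell{\ell_0}$, as claimed. ∎
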